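\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{The limit of the Yang-Mills-Higgs flow via exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of J.~Li and X.~Zhang which identifies the limit of the Yang-Mills-Higgs flow on a compact K\"ahler manifold with the double dual of the Harder-Narasimhan-Seshadri graded sheaf of the initial Higgs bundle. Both the filtration and the isomorphism are read off from the exterior powers of the complex gauge transformations along the flow. The proof needs no blow-ups, no approximate critical metrics, and no existence theorem for Hermitian-Einstein metrics.
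\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$, and fix a Hermitian vector bundle $(E,H_0)$ of rank $r$ on it. A Higgs pair $(A,\phi)$ consists of a unitary connection with curvature $F_A$ of type $(1,1)$ and a form $\phi\in\Omega^{1,0}(\mathrm{End}\,E)$ with $\db_A\phi=0$ and $\phi\wedge\phi=0$. Its mean curvature is the Hermitian endomorphism
\[
K=\ii\Lambda(F_A+[\phi,\phi^*]),
\]
where $\Lambda$ is contraction with $\omega$. The pair is Hermitian-Einstein if $K$ is a constant multiple of the identity. The Yang-Mills-Higgs flow is
\begin{equation}\label{flow}
\frac{\partial A}{\partial t}=-D_A^*F_A-\ii(\partial_A\Lambda-\db_A\Lambda)[\phi,\phi^*],
\qquad \frac{\partial\phi}{\partial t}=-[K,\phi].
\end{equation}
Its stationary points, called Yang-Mills-Higgs pairs, are the pairs with $D_AK=0$ and $[K,\phi]=0$.

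A torsion-free Higgs sheaf is stable if all its non-zero $\phi$-invariant subsheaves of smaller rank have smaller slope. A Harder-Narasimhan-Seshadri (HNS) filtration of a Higgs bundle is an increasing filtration by $\phi$-invariant subsheaves whose successive quotients are torsion-free and stable, with non-increasing slopes. We write $Gr^{HNS}$ for the direct sum of the quotients. Its double dual does not depend on the filtration. This follows from the uniqueness of the Harder-Narasimhan filtration and the Jordan-H\"older theorem, as for sheaves without Higgs field (\cite[V.7]{Ko}, \cite[\S1.6]{HL}).

Atiyah and Bott \cite{AB} on Riemann surfaces, and Bando and Siu \cite{BS} in higher dimensions, predicted that the Yang-Mills flow converges to this double dual. The prediction was confirmed by Daskalopoulos \cite{Da} for curves, by Daskalopoulos and Wentworth \cite{DW} for surfaces, and by Jacob \cite{Ja} and Sibley \cite{Sib} in general. Smooth convergence away from a bubbling set is due to Hong and Tian \cite{HT}. For Higgs pairs, Wilkin \cite{Wi} treated curves, and Li and Zhang treated surfaces \cite{LZ1} and then all dimensions \cite{LZ2}. Our purpose is to give a simpler proof of the main theorem of \cite{LZ2}.

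\begin{theorem}\label{main}
Let $(A(t),\phi(t))$ be a global smooth solution of \eqref{flow} with initial Higgs pair $(A_0,\phi_0)$. Every sequence of times tending to infinity has a subsequence $t_j$ with the following properties.
\begin{enumerate}
\item Outside a closed set $\Sigma$ of Hausdorff codimension at least $4$, the pairs $(A(t_j),\phi(t_j))$ converge in $C^\infty_{loc}$, modulo gauge transformations, to a Yang-Mills-Higgs pair $(A_\infty,\phi_\infty)$ on a Hermitian bundle $(E_\infty,H_\infty)$.
\item The limit extends to a reflexive Higgs sheaf $(\cE_\infty,\phi_\infty)$ on $M$. There is a holomorphic orthogonal splitting
\[
(\cE_\infty,H_\infty,A_\infty,\phi_\infty)=\bigoplus_{i=1}^l(\cE^i_\infty,H^i_\infty,A^i_\infty,\phi^i_\infty)
\]
into reflexive Higgs sheaves with admissible Hermitian-Einstein metrics.
\item As Higgs sheaves, $(\cE_\infty,\phi_\infty)\simeq Gr^{HNS}(E,\db_{A_0},\phi_0)^{**}$.
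\end{enumerate}
\end{theorem}

A metric is admissible if it is smooth on the locally free locus, with $F\in L^2$ and $\Lambda F$ bounded. In \cite{LZ2} the limit in (1) is called Hermitian-Einstein. This is to be understood in the sense of (2), with a constant that depends on the summand.

The earlier proofs of (3) start from a given HNS filtration and have two steps. The first is to show that the limit has the right Harder-Narasimhan type. In \cite{LZ2} this rests on $L^p$-approximate critical metrics, which are built from a resolution of the filtration, Simpson's existence theorem \cite{Si1}, degenerating K\"ahler metrics and a cut-off argument. The second step maps the stable factors into the limit one at a time. The mean curvature of a subsheaf is unbounded, so auxiliary heat flows on the blow-up are used to keep these maps from vanishing. The two steps are also present in recent work, which treats settings more general than ours. Chen, Li, Zhang and Zhang \cite{CLZZ} give a new argument for the first step on Gauduchon manifolds, using approximate critical metrics obtained by the continuity method. Jiang and Zhang \cite{JZ} carry out both steps for reflexive Higgs sheaves, again after resolving the filtration.

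We do not start from a filtration. Let $g_t$ be the complex gauge transformation which carries $(A_0,\phi_0)$ to $(A(t),\phi(t))$. Each $\ex{k}g_t$ is a holomorphic map between smooth bundles of bounded mean curvature, so after normalization it has a non-zero limit
\[
f_k:\ex{k}E\longrightarrow\ex{k}E_\infty .
\]
The main point is that $f_k$ takes values in the \emph{lowest} eigenspace of the limiting mean curvature. A compactness argument shows that it takes values in some eigenspace, and that the eigenvalue is the exponential decay rate of $\ex{k}g_t$. The ordering of the singular values of $g_t$ then forces this eigenvalue to be the lowest one. When the $k$-th and $(k+1)$-st singular values separate, $f_k$ has rank one and determines a subsheaf of $E$ and a subsheaf of $E_\infty$. The Bochner formula shows that the latter is a parallel summand, and $f_{k+1}$ identifies the next graded pieces on the two sides. Thus the type and the isomorphism are obtained together, and the curvature of a singular subsheaf is never estimated.

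Several ingredients are borrowed. Taking a normalized limit of $g_t$ itself is Donaldson's idea \cite{Do}, and it is also used in \cite{DW,LZ2}. Extracting subsheaves from degenerating metrics goes back to Uhlenbeck and Yau \cite{UY}, although we do not need their theorem on weakly holomorphic subbundles. Applying the Bochner formula to the determinant of a subsheaf is Kobayashi's argument \cite[V.8]{Ko}. The limit of all exterior powers of a matrix is the classical complete collineation \cite{Th}. The use of exterior powers to measure the growth of singular values is familiar from the multiplicative ergodic theorem \cite{Ra}.

Besides standard linear theory and gauge fixing under curvature bounds, the analytic results we quote are the extension theorems of Bando-Siu and of Hartogs-Shiffman, both stated in Section 2. No lemma of \cite{LZ1,LZ2} is assumed.

In Section 2, we prove parts (1) and (2). That section follows the known scheme of \cite{HT,LZ2}, with Stokes' theorem on a time slice in place of the parabolic monotonicity formula. In Section 3, we construct the maps $f_k$ and find their normal form. In Section 4, we obtain the filtration and compare the graded pieces. Part (3) is deduced in Section 5.

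\section{Basic estimates and the Uhlenbeck limit}

After rescaling $\omega$ and $t$, we assume that $M$ has volume one. We set $\deg\cS=2\pi\int_Mc_1(\cS)\wedge\omega^{n-1}/(n-1)!$ and $\mu=\deg/\operatorname{rank}$. We write $F=F_A$, $\nabla=\nabla_A$, and $\Delta=2\ii\Lambda\partial\db$ on functions. Constants $C$ are independent of $t$. In a unitary coframe at a point, $\phi=\sum\phi_adz^a$ with commuting $\phi_a$, and
\[
P:=\ii\Lambda[\phi,\phi^*]=\sum_a[\phi_a,\phi_a^*].
\]

By the K\"ahler identities, \eqref{flow} reads
\begin{equation}\label{flow2}
\dot A=(\db_A-\partial_A)K,\qquad \dot\phi=[\phi,K].
\end{equation}
Define automorphisms $g_t$ of $E$ by the ordinary differential equation
\begin{equation}\label{ode}
\dot g_t=-K(t)g_t,\qquad g_0=\mathrm{Id}.
\end{equation}
By \eqref{flow2}, both $g_t^{-1}\circ\db_{A(t)}\circ g_t$ and $g_t^{-1}\phi(t)g_t$ are constant in $t$. So $g_t$ is an isomorphism from the Higgs bundle $\cE=(E,\db_{A_0},\phi_0)$ to $\cE_t=(E,\db_{A(t)},\phi(t))$. Set
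\[
I(t)=\int_M\big(|\nabla K|^2+2|[\phi,K]|^2\big)=\|\dot A\|_{L^2}^2+2\|\dot\phi\|_{L^2}^2 .
\]

\begin{lemma}\label{K}
We have $|K|\le C$ and $\int_0^\infty I\,dt<\infty$. For each $m\geq1$, the integral $\int_M\tr K^m$ converges as $t\to\infty$.
\end{lemma}

\begin{proof}
Differentiating $K$ and using \eqref{flow2}, we get
\[
\dot K=-\nabla^*\nabla K-\sum_a\big([\phi_a^*,[\phi_a,K]]+[\phi_a,[\phi_a^*,K]]\big).
\]
Hence $(\partial_t-\Delta)|K|^2=-2|\nabla K|^2-4|[\phi,K]|^2$. The maximum principle gives the first claim, and integration gives the second. Pairing the equation with $K^{m-1}$ and integrating by parts gives $|\frac{d}{dt}\int_M\tr K^m|\le C_mI(t)$, which proves the third.
\end{proof}

We will use the pointwise identity, valid for $n\ge2$,
\begin{equation}\label{cw}
\tr(F\wedge F)\wedge\frac{\omega^{n-2}}{(n-2)!}=(|F|^2-|\Lambda F|^2)\frac{\omega^n}{n!}.
\end{equation}
The bound for $\phi$ in the next lemma follows Simpson \cite[\S2]{Si2}.

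\begin{lemma}\label{phi}
We have $|\phi|+|\Lambda F|+\|F\|_{L^2}\le C$, and $\int_{B_\rho}|\nabla\phi|^2\le C\rho^{2n-2}$ on all small balls $B_\rho$.
\end{lemma}

\begin{proof}
Suppose first that $\phi_1,\dots,\phi_n$ are commuting nilpotent matrices with $P=0$, and let $V$ be their common kernel. For $v\in V$ we have $\sum|\phi_a^*v|^2=\langle Pv,v\rangle=0$, so the $\phi_a$ preserve $V^\perp$. They have no common null vector there, so $V^\perp=0$ and all $\phi_a$ vanish. By homogeneity and compactness, every commuting tuple therefore satisfies
\[
|\phi|^2\le C\Big(|P|+\sum_a(\text{spectral radius of }\phi_a)^2\Big).
\]
Since $\phi(t)$ is conjugate to $\phi_0$, this gives $|\phi|^2\le C(1+|P|)$ along the flow.

Because $\db_A\phi=0$, the Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
\nabla^*\nabla\phi=[K-P,\phi]+\mathrm{Ric}*\phi .
\end{equation}
Here and below, $*$ denotes a real bilinear contraction with parallel coefficients. As $\langle[K-P,\phi],\phi\rangle=\tr((K-P)P)$, we obtain
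\[
\tfrac12\Delta|\phi|^2\ge|\nabla\phi|^2+|P|^2-C(1+|P|).
\]
At a maximum point of $|\phi(t)|$ this bounds $|P|$, and hence $|\phi|$. It follows that $\Lambda F$ is bounded. For $n\ge2$ the integral of \eqref{cw} is topological, so $\|F\|_{L^2}$ is bounded. For $n=1$ we have $|F|=|\Lambda F|$. Finally, integrate $|\nabla\phi|^2\le\frac12\Delta|\phi|^2+C$ against a cut-off function which equals $1$ on $B_\rho$, is supported in $B_{2\rho}$, and has Laplacian $O(\rho^{-2})$.
\end{proof}

Set $T=(F,\nabla\phi)$ and $e=1+|T|^2$.

\begin{lemma}\label{mono}
There is $R_0>0$ such that, at all times, for all $y\in M$ and $0<\rho\le R\le R_0$,
\[
\rho^{4-2n}\int_{B_\rho(y)}e\le CR^{4-2n}\int_{B_R(y)}|F|^2+CR^2 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{phi} we may replace $e$ by $|F|^2$. The claim is then trivial for $n\le2$. For $n\ge3$ we use the usual argument for Lelong numbers. Take holomorphic coordinates centered at $y$ with $\omega=\omega_0+O(|z|)$ uniformly in $y$, where $\omega_0$ is constant. It suffices to prove the inequality for the balls and norms of $\omega_0$. Note that $|\Lambda_{\omega_0}F|\le C+C|z||F|$.

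The form $\tr(F\wedge F)$ is closed, and $\omega_0=d(\frac12\iota_X\omega_0)$ for the Euler vector field $X$. Apply Stokes' theorem to $\tr(F\wedge F)\wedge\omega_0^{n-2}$, and use \eqref{cw} in dimensions $n$ and $n-1$. The result is
\[
(2n-4)\int_{B_\rho}\big(|F|^2-|\Lambda_{\omega_0}F|^2\big)
=\rho\int_{\partial B_\rho}\big(|F'|^2-|\Lambda'F'|^2\big)\le\rho\int_{\partial B_\rho}|F|^2 .
\]
Here $F'$ is the restriction of $F$ to the complex tangent hyperplanes of the sphere, and $\Lambda'$ is the contraction on them. So $Y(\rho)=\rho^{4-2n}\int_{B_\rho}|F|^2$ satisfies $dY/d\rho\ge-C\rho Y-C\rho^3$. Integration gives the claim.
\end{proof}

\begin{lemma}\label{reg}
{\rm(i)} There are $\epsilon_0,R_1\in(0,1)$ with the following property. If $R\le R_1$, $t_0\geq1$, and $R^{4-2n}\int_{B_{2R}(x)}|F|^2\le\epsilon_0$ at all times in $[t_0-R^2,t_0]$, then $e(x,t_0)\le16R^{-4}$.

{\rm(ii)} A bound for $e$ on a cylinder $Q_R(x,t_0)=\overline B_R(x)\times[t_0-R^2,t_0]$ gives bounds for all $|\nabla^mT|$ on $Q_{R/2}(x,t_0)$, independent of $t_0$.
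\end{lemma}

\begin{proof}
By \eqref{flow} and \eqref{weitz},
\[
\dot A=-D_A^*F+\phi*\nabla\phi,\qquad
\dot\phi=-\nabla^*\nabla\phi+\mathrm{Ric}*\phi+\phi*\phi*\phi .
\]
Differentiate these equations, use the Bianchi identity, and commute derivatives. This gives
\begin{equation}\label{T}
(\partial_t+\nabla^*\nabla)T=T*T+\phi*\nabla T+(\mathrm{Rm}+\phi*\phi)*T+\nabla\mathrm{Rm}*\phi .
\end{equation}
Since $\phi$ is bounded, we get $(\partial_t-\Delta)e\le-|\nabla T|^2+Ce^{3/2}$.

For (i) we use Schoen's point-picking argument, as in \cite{HT}. Let $\sigma\in[0,R)$ maximize $(R-\sigma)^4\max_{Q_\sigma(x,t_0)}e$, and write $\max_{Q_\sigma(x,t_0)}e=e(y,t_1)=\rho^{-4}$. If $\rho\ge(R-\sigma)/2$, then $R^4e(x,t_0)\le(R-\sigma)^4\rho^{-4}\le16$. Otherwise $Q_\rho(y,t_1)$ lies in $Q_{(R+\sigma)/2}(x,t_0)$. There $e\le16\rho^{-4}$, and so $(\partial_t-\Delta)e\le C\rho^{-2}e$. The parabolic mean value inequality and Lemma \ref{mono} give
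\[
1=\rho^4e(y,t_1)\le C\rho^{2-2n}\int_{Q_\rho(y,t_1)}e\le C(\epsilon_0+R_1^2).
\]
This is impossible when $\epsilon_0$ and $R_1$ are small.

For (ii), put $e_m=|\nabla^mT|^2$. Where $e,e_1,\dots,e_{m-1}$ are bounded, differentiation of \eqref{T} gives
\[
(\partial_t-\Delta)e_m\le-e_{m+1}+C(1+e_m).
\]
Integrating the inequality for $e_{m-1}$ against a cut-off function bounds $e_m$ in $L^1$ on a smaller cylinder. The mean value inequality for $1+e_m$ then bounds it pointwise on a still smaller one. The claim follows by induction.
\end{proof}

We call a closed subset of $M$ \emph{thin} if it has finite $(2n-4)$-dimensional Hausdorff measure. For $n=1$ this is to mean that it is empty. A thin set has measure zero and connected complement. Analytic sets of codimension at least two are thin.

\begin{theorem}\label{conv}
Given $t_j\to\infty$, after passing to a subsequence there are a thin set $\Sigma$, a Hermitian bundle $(E_\infty,H_\infty)$ on $M^\circ=M\setminus\Sigma$, and isometries $u_j:E_\infty\to E$ over open sets exhausting $M^\circ$, such that
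\[
u_j^*(A,\phi)(t_j+\tau)\longrightarrow(A_\infty,\phi_\infty)\quad\text{in }C^\infty_{loc}(M^\circ),\text{ uniformly in }\tau\in[0,1].
\]
The limit is a Yang-Mills-Higgs pair independent of $\tau$, with $F_{A_\infty}\in L^2$ and with $\phi_\infty$ and $\Lambda F_{A_\infty}$ bounded. The eigenvalues $\lambda_1\le\dots\le\lambda_r$ of its mean curvature $K_\infty$ are constants which do not depend on the sequence.
\end{theorem}

\begin{proof}
We may assume that the measures $|F(t_j)|^2\omega^n/n!$ converge weakly to a finite measure $\mathfrak m$. Let $M^\circ$ be the open set of points having a neighborhood $V$ such that $e$ is bounded on $V\times[t_j-1,t_j+1]$ uniformly in $j$. Let $\Sigma$ be its complement.

If $n=1$, then $F$ is bounded, and $\Sigma$ is empty by Lemma \ref{reg}. Let $n\ge2$. From $\partial_t\tr(F\wedge F)=2d\tr(\dot A\wedge F)$ and \eqref{cw}, we have for every smooth function $\chi$
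\[
\Big|\frac{d}{dt}\int_M\chi\,(|F|^2-|\Lambda F|^2)\Big|\le C\sup|d\chi|\;I(t)^{1/2}.
\]
Since $I$ is integrable and $\Lambda F$ is bounded, it follows that
\[
\limsup_{j\to\infty}\sup_{|t-t_j|\le2}\int_{B_{3R}(x)}|F(t)|^2\le\mathfrak m(\overline B_{4R}(x))+CR^{2n}.
\]
If $R\le R_1$ and the right side is less than $\epsilon_0R^{2n-4}$, then Lemma \ref{reg}(i) applies at all points of $B_R(x)$, and $x\in M^\circ$. So $\mathfrak m(\overline B_{4R}(x))\ge\frac12\epsilon_0R^{2n-4}$ for all $x\in\Sigma$ and all small $R$. By the Vitali covering lemma, $\Sigma$ is thin.

By Lemma \ref{reg}(ii), all covariant derivatives of $F$ and $\phi$ are bounded on compact subsets of $M^\circ$, uniformly for $t\in[t_j,t_j+1]$. A sequence of unitary connections with such curvature bounds has a subsequence which converges in $C^\infty_{loc}$ after pulling back by isometries $u_j$ as in the statement (\cite{Uh}, \cite[\S4.4.2]{DK}). We apply this to $A(t_j)$. The same bounds control all covariant derivatives of $\dot A$ and $\dot\phi$. So, by the Arzel\`a-Ascoli theorem, a subsequence of $u_j^*(A,\phi)(t_j+\tau)$ converges in $C^\infty_{loc}$ uniformly in $\tau$.

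Since $\int_{t_j}^{t_j+1}I\,dt\to0$, the limit is independent of $\tau$ and satisfies $\nabla K_\infty=0$ and $[\phi_\infty,K_\infty]=0$. The bounds of Lemma \ref{phi} pass to the limit. Finally, bounded convergence and Lemma \ref{K} give $\sum_i\lambda_i^m=\lim_{t\to\infty}\int_M\tr K^m$ for every $m$, and these sums determine the $\lambda_i$.
\end{proof}

From now on we omit the isometries $u_j$ from the notation. We quote two extension theorems.

\begin{theorem}\label{ext}
Let $Z\subset M$ be thin.

{\rm(i) (Hartogs-Shiffman \cite{Sh})} For every open $V\subset M$, holomorphic functions on $V\setminus Z$ extend holomorphically to $V$.

{\rm(ii) (Bando-Siu \cite[Theorem 2]{BS})} A Hermitian holomorphic bundle on $M\setminus Z$ with $F\in L^2$ and $\Lambda F$ bounded extends to a reflexive sheaf on $M$. Local sections of this sheaf have locally bounded norm. Where the sheaf is locally free, the metric is in $W^{2,p}_{loc}$ for all $p<\infty$.
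\end{theorem}

A reflexive sheaf is locally the kernel of a map of free sheaves. So (i) also holds for sections of reflexive sheaves, and for homomorphisms between them. In particular, an isomorphism of reflexive Higgs sheaves outside a thin set extends to an isomorphism on $M$.

Call a subbundle of $E_\infty$ \emph{reducing} if it is parallel and invariant under $\phi_\infty$ and $\phi_\infty^*$. Its orthogonal complement is then reducing too.

\begin{proposition}\label{split}
Part {\rm(2)} of Theorem \ref{main} holds. Moreover, every orthogonal decomposition of $E_\infty$ into reducing subbundles extends to a decomposition of $\cE_\infty$ into reflexive Higgs sheaves.
\end{proposition}

\begin{proof}
By Theorem \ref{ext}, $E_\infty$ extends to a reflexive sheaf $\cE_\infty$, and $\phi_\infty$ extends to a Higgs field on it. The orthogonal projection onto a reducing subbundle is holomorphic and commutes with $\phi_\infty$, so it extends as well. This proves the second claim.

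The eigenbundles of $K_\infty$ are reducing and Hermitian-Einstein, with $F\in L^2$ and $\Lambda F$ bounded. Where the extension of one of them is locally free, apply Theorem \ref{ext}(ii) to it and to its dual. In a holomorphic frame, the metric is then in $W^{2,p}_{loc}$ for all $p<\infty$ and has locally bounded inverse. It solves the Hermitian-Einstein equation almost everywhere, so it is smooth by elliptic regularity.
\end{proof}

\section{Limits of the exterior powers}

By a \emph{morphism} we mean a holomorphic map which intertwines the Higgs fields. For a morphism $s:V_1\to V_2$ of Hermitian Higgs bundles, the Bochner formula is
\begin{equation}\label{boch}
\tfrac12\Delta|s|^2=|\nabla s|^2+|\phi_{V_2}^*s-s\phi_{V_1}^*|^2+\langle sK_{V_1}-K_{V_2}s,s\rangle .
\end{equation}
Indeed, on the Higgs bundle $\mathrm{Hom}(V_1,V_2)$ a holomorphic section satisfies $\frac12\Delta|s|^2=|\nabla s|^2-\langle(K-P)s,s\rangle$, and $\phi s=0$ implies $\langle Ps,s\rangle=|\phi^*s|^2$.

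Suppose that $V_1,V_2$ and $s$ are defined on all of $M$. Then $\Delta|s|^2\ge-C|s|^2$, and the mean value inequality gives
\begin{equation}\label{sup}
\sup_M|s|\le C\|s\|_{L^2},
\end{equation}
where $C$ depends only on $(M,\omega)$ and on bounds for the two mean curvatures.

The Higgs field and the mean curvature of an exterior power are the induced derivations, which we still denote by $\phi$ and $K$. For $0\le k\le r$, put
\[
N_k(t)=\|\ex{k}g_t\|_{L^2},\qquad f_k^t=N_k(t)^{-1}\ex{k}g_t:\ \ex{k}\cE\longrightarrow\ex{k}\cE_t .
\]
In particular $N_0=1$ and $f_0^t=1$.

\begin{lemma}\label{fk}
After passing to a further subsequence in Theorem \ref{conv}, each $f_k^{t_j}$ converges in $C^\infty_{loc}(M^\circ)$ to a morphism $f_k:\ex{k}\cE\to\ex{k}E_\infty$ with $\|f_k\|_{L^2}=1$.
\end{lemma}

\begin{proof}
By \eqref{sup} and Lemma \ref{K}, the $f_k^t$ are uniformly bounded. The $f_k^{t_j}$ are holomorphic for smoothly convergent $\db$-operators, so interior estimates give a convergent subsequence. The norm is preserved by bounded convergence, since $\Sigma$ has measure zero.
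\end{proof}

By \eqref{ode}, the decay rate of $N_k$ is the bounded function
\[
\theta_k(t):=-\frac{d}{dt}\log N_k(t)=\int_M\langle K(t)f_k^t,f_k^t\rangle .
\]

\begin{proposition}\label{eig}
The limit $\nu_k=\lim_{t\to\infty}\theta_k(t)$ exists, and every map $f_k$ given by Lemma \ref{fk} satisfies $K_\infty f_k=\nu_kf_k$.
\end{proposition}

\begin{proof}
Consider any sequence as in Lemma \ref{fk}. By \eqref{ode} and Theorem \ref{conv},
\[
N_k(t_j)^{-1}\ex{k}g_{t_j+\tau}\longrightarrow e^{-\tau K_\infty}f_k
\]
boundedly and locally uniformly on $M^\circ\times[0,1]$. Let $\Gamma$ be the set of eigenvalues of $K_\infty$ on $\ex{k}E_\infty$. It is finite and independent of the sequence. For $\gamma\in\Gamma$, let $m_\gamma$ be the squared $L^2$ norm of the component of $f_k$ in the $\gamma$-eigenbundle. Then, uniformly in $\tau\in[0,1]$,
\begin{equation}\label{Theta}
\theta_k(t_j+\tau)\longrightarrow\Theta(\tau):=\frac{\sum_\gamma\gamma\,m_\gamma e^{-2\gamma\tau}}{\sum_\gamma m_\gamma e^{-2\gamma\tau}} .
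\end{equation}
The derivative of $\Theta$ is $-2$ times the variance of $\gamma$ for the weights $m_\gamma e^{-2\gamma\tau}$. So there are two possibilities. Either $\Theta$ is strictly decreasing, or $K_\infty f_k=\gamma f_k$ and $\Theta\equiv\gamma$ for a single $\gamma\in\Gamma$.

Suppose that $\theta_k$ has no limit. Choose $c<c'$ strictly between its lower and upper limits, with $c\notin\Gamma$. There are times $t_j<t_j'$ tending to infinity such that
\[
\theta_k(t_j)=c,\qquad\theta_k(t_j')=c',\qquad\theta_k\ge c\ \text{ on }[t_j,t_j'].
\]
Apply \eqref{Theta} to a subsequence of these $t_j$. As $\Theta(0)=c\notin\Gamma$, the function $\Theta$ is strictly decreasing. So for each $\tau\in(0,1]$ we have $\theta_k(t_j+\tau)<c$ for large $j$, which forces $t_j'-t_j\to0$. Uniform convergence now gives $c'=\Theta(0)=c$, a contradiction.

Hence $\nu_k$ exists. For every sequence we then have $\Theta\equiv\nu_k$, so $K_\infty f_k=\nu_kf_k$.
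\end{proof}

For the rest of the paper, fix a sequence as in Lemma \ref{fk}. Put $b_k^j=N_k(t_j)/N_{k-1}(t_j)$. After passing to a subsequence, each ratio $b^j_{k+1}/b^j_k$ converges in $[0,\infty]$. We call $k$ a \emph{gap} if this limit is zero, and we also count $0$ and $r$ as gaps.

Let $U\subset M^\circ$ be the set where no $f_k$ vanishes. It is open and dense, because the $f_k$ are non-zero holomorphic sections and $M^\circ$ is connected. We write $[k]=\{1,\dots,k\}$, and $v_J=v_{i_1}\wedge\dots\wedge v_{i_k}$ for $J=\{i_1<\dots<i_k\}$.

\begin{proposition}\label{normal}
We have $\nu_k=\lambda_1+\dots+\lambda_k$ for all $k$, and $\lambda_k=\lambda_{k+1}$ whenever $k$ is not a gap. At each $x\in U$ there are orthonormal bases $w_i$ of $E_x$ and $v_i$ of $(E_\infty)_x$ with the following properties.
\begin{enumerate}
\item[(a)] $K_\infty v_i=\lambda_iv_i$ for all $i$.
\item[(b)] If $p$ is a gap, then $f_p(w_{[p]})$ is a positive multiple of $v_{[p]}$, and $f_p(w_J)=0$ for $J\ne[p]$.
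\item[(c)] If $p<q$ are consecutive gaps, then
\[
f_{p+1}(\xi\wedge w_i)=c_i\,f_p(\xi)\wedge v_i\qquad(\xi\in\ex{p}E_x,\ i>p),
\]
where $c_i>0$ for $p<i\le q$ and $c_i=0$ for $i>q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take singular value decompositions $g_{t_j}w_i^j=\sigma_i^jv_i^j$ at $x$, with $\sigma_1^j\ge\dots\ge\sigma_r^j>0$. Along a subsequence, which may depend on $x$, the orthonormal bases $w_i^j$ and $v_i^j$ converge to bases $w_i$ and $v_i$. For $|J|=k$ we get
\[
f_k(w_J)=a_Jv_J,\qquad a_J=\lim_{j\to\infty}N_k(t_j)^{-1}\prod_{i\in J}\sigma_i^j .
\]
The largest of these numbers is $a_{[k]}$, and it is positive because $x\in U$. Hence
\begin{equation}\label{sv}
\sigma_k^j/b_k^j\longrightarrow a_{[k]}/a_{[k-1]}\in(0,\infty).
\end{equation}
So for $0<k<r$, the ratio $\sigma^j_{k+1}/\sigma^j_k$ tends to zero if $k$ is a gap, and has a positive limit otherwise.

Let $p$ be a gap, and suppose that $|J|\ge p$ but $J\not\supset[p]$. Replace an element of $J$ larger than $p$ by a missing element of $[p]$. This multiplies $\prod_{i\in J}\sigma_i^j$ by a factor tending to infinity, so $a_J=0$. This proves (b). It also proves the formula in (c), with $c_i=a_{[p]\cup\{i\}}/a_{[p]}=\lim\sigma_i^j/b^j_{p+1}$. By \eqref{sv}, this limit is positive exactly when $i\le q$.

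By Proposition \ref{eig}, $K_\infty v_{[k]}=\nu_kv_{[k]}$ for every $k$. Comparing coefficients, we find $\langle K_\infty v_a,v_b\rangle=0$ for $a\le k<b$, and $\sum_{i\le k}\langle K_\infty v_i,v_i\rangle=\nu_k$. As $K_\infty$ is Hermitian, it is diagonal in the basis $v_k$, with entries $\nu_k-\nu_{k-1}$. On the other hand, $\log N_k(t)=-\nu_kt+o(t)$, so \eqref{sv} gives
\[
\nu_k-\nu_{k-1}=-\lim_{j\to\infty}t_j^{-1}\log\sigma_k^j .
\]
The right side is non-decreasing in $k$, and it can increase only at a gap. Therefore $\nu_k-\nu_{k-1}=\lambda_k$, and the remaining claims follow.
\end{proof}

\section{The filtration determined by the flow}

For a torsion-free Higgs sheaf $\cS$ of rank $k$, the determinant $\det\cS=(\ex{k}\cS)^{**}$ is a Higgs line bundle on $M$. Its Higgs field is the trace of that of $\cS$. By solving a Poisson equation, we give every Higgs line bundle $L$ on $M$ a smooth metric whose mean curvature is the constant $\deg L$.

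\begin{lemma}\label{line}
Let $L$ be a Higgs line bundle on $M$.

{\rm(i)} If there is a non-zero morphism $\pi:\ex{k}\cE\to L$, then $\deg L\ge\nu_k$.

{\rm(ii)} Let $s:L\to\ex{k}E_\infty$ be a non-zero morphism defined outside a thin set. Suppose that $K_\infty s=\nu s$ for a constant $\nu\le\deg L$. Then $\nu=\deg L$, and $s$ extends to a parallel section on $M^\circ$. If the values of $s$ are decomposable on a dense set, then $s$ is an isomorphism from $L|_{M^\circ}$ onto $\det G$ for a reducing subbundle $G$ of rank $k$.
\end{lemma}

\begin{proof}
(i) Let $s_j:\ex{k}\cE_{t_j}\to L$ be the positive multiple of $\pi\circ\ex{k}g_{t_j}^{-1}$ with $L^2$ norm one. Let $\kappa_j(x)$ be the least eigenvalue of $K(t_j)$ on $\ex{k}E_x$. Integrating \eqref{boch} and using \eqref{sup}, we get
\[
\deg L\ge\int_M\kappa_j|s_j|^2\ge\nu_k-C\|\kappa_j-\nu_k\|_{L^1}.
\]
The functions $\kappa_j$ converge boundedly on $M^\circ$ to $\lambda_1+\dots+\lambda_k$, which is $\nu_k$ by Proposition \ref{normal}.

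(ii) Apply Theorem \ref{ext} to $L^*\otimes\ex{k}E_\infty$. It shows that $s$ extends holomorphically to $M^\circ$ and that $h=|s|^2$ is bounded. By \eqref{boch},
\begin{equation}\label{van}
\tfrac12\Delta h=|\nabla s|^2+|\phi_\infty^*s-s\phi_L^*|^2+(\deg L-\nu)h\ge0 .
\end{equation}
We can cover $\Sigma$ by finitely many balls whose radii $\rho_i$ have $\sum\rho_i^{2n-2}$ as small as we like. This gives Lipschitz cut-off functions $\chi$ with compact support in $M^\circ$, with $\chi\to1$ locally uniformly and $\|d\chi\|_{L^2}\to0$. Testing $\Delta h\geq 0$ against $\chi^2h$ gives
\[
\int\chi^2|dh|^2\le4\int h^2|d\chi|^2\longrightarrow0 .
\]
So $h$ is a positive constant, and the three terms in \eqref{van} vanish.

If the values of $s$ are decomposable on a dense set, they are so everywhere, and they define a subbundle $G$. The line $\det G$ is preserved by $\nabla$, $\phi_\infty$ and $\phi_\infty^*$. These act as derivations, so they preserve $G$.
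\end{proof}

Let $p>0$ be a gap. By Theorem \ref{ext}(i), $f_p$ extends to a morphism $\ex{p}\cE\to(\ex{p}\cE_\infty)^{**}$ on $M$. Define the coherent sheaf
\[
\cS_p=\ker\Big(\cE\longrightarrow\mathcal Hom\big(\ex{p-1}\cE,(\ex{p}\cE_\infty)^{**}\big),\quad w\mapsto f_p(w\wedge\cdot\,)\Big),
\]
and put $\cS_0=\cE$. The quotient $\cE/\cS_p$ is torsion-free, since it embeds in a reflexive sheaf. The identity
\[
f_p(\phi_0w\wedge\eta)=\phi_\infty f_p(w\wedge\eta)-f_p(w\wedge\phi_0\eta)
\]
shows that $\cS_p$ is $\phi_0$-invariant. By Proposition \ref{normal}(b), on $U$ it is the subbundle with fibers $\mathrm{span}(w_{p+1},\dots,w_r)$. Hence $\cE/\cS_p$ has rank $p$, and $\cS_r=0$. For gaps $p<q$, the map $\cS_q\to\cE/\cS_p$ vanishes on $U$, so $\cS_q\subset\cS_p$.

Put $L_p=\det(\cE/\cS_p)$. Let $Z$ be the union of $\Sigma$ and the sets where the sheaves $\cE/\cS_p$ are not locally free. Then $Z$ is thin, and the $\cS_p$ are subbundles outside $Z$.

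\begin{proposition}\label{gap}
For each gap $p$ we have $\deg L_p=\nu_p$. The map $f_p$ induces an isomorphism of Higgs line bundles $s_p:L_p|_{M^\circ}\to\det G_p$, where $G_p$ is a reducing subbundle of $E_\infty$ with fibers $\mathrm{span}(v_1,\dots,v_p)$ on $U$.
\end{proposition}

\begin{proof}
The case $p=0$ is trivial. For $p>0$, let $\pi:\ex{p}\cE\to L_p$ be the natural morphism. Lemma \ref{line}(i) gives $\deg L_p\ge\nu_p$. Outside $Z$, the map $\pi$ is onto with kernel $\cS_p\wedge\ex{p-1}\cE$, and $f_p$ vanishes on this kernel. So $f_p=s_p\circ\pi$ for a non-zero morphism $s_p$. By Propositions \ref{eig} and \ref{normal}(b), $K_\infty s_p=\nu_ps_p$, and the image of $s_p$ at a point of $U\setminus Z$ is spanned by $v_{[p]}$. Now apply Lemma \ref{line}(ii).
\end{proof}

Let $p<q$ be consecutive gaps. Then $G_p\subset G_q$, since this holds on $U$. The subbundle $W_{pq}=G_q\cap G_p^\perp$ is reducing, and $K_\infty=\lambda_q\,\mathrm{Id}$ on it by Proposition \ref{normal}. As $G_0=0$ and $G_r=E_\infty$, Proposition \ref{split} gives
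\begin{equation}\label{sum}
\cE_\infty=\bigoplus_{p<q\text{ consecutive gaps}}\cW_{pq},
\end{equation}
where $\cW_{pq}$ is the reflexive Higgs sheaf extending $W_{pq}$.

\begin{proposition}\label{graded}
For consecutive gaps $p<q$, the Higgs sheaves $(\cS_p/\cS_q)^{**}$ and $\cW_{pq}$ are isomorphic, and their slope is $\lambda_q$.
\end{proposition}

\begin{proof}
On $M\setminus Z$, consider the morphism
\[
\ex{p}\cE\otimes\cS_p\longrightarrow\ex{p+1}E_\infty,\qquad\xi\otimes w\mapsto f_{p+1}(\xi\wedge w).
\]
By Proposition \ref{normal}(c), it vanishes when $f_p(\xi)=0$ or $w\in\cS_q$, and its values lie in $\det G_p\wedge G_q$. This holds on $U\setminus Z$, and hence on $M\setminus Z$ by continuity. So it descends to a morphism
\[
L_p\otimes(\cS_p/\cS_q)\longrightarrow\det G_p\wedge G_q=\det G_p\otimes W_{pq}.
\]
Since $s_p$ is an isomorphism of Higgs line bundles, this map equals $s_p\otimes\psi$ for a morphism $\psi:\cS_p/\cS_q\to W_{pq}$. At points of $U\setminus Z$ we have $\psi(w_i)=c_iv_i$ for $p<i\le q$, so $\psi$ is invertible there.

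Both $\det\psi$ and $s_q/s_p$ are holomorphic maps from $\det(\cS_p/\cS_q)=L_q\otimes L_p^{-1}$ to $\det W_{pq}$, and the second has no zeros. Their ratio is a holomorphic function on $M\setminus Z$. It extends to the compact manifold $M$, so it is a constant, and this constant is non-zero. Hence $\psi$ is an isomorphism on all of $M\setminus Z$. It extends to an isomorphism of the reflexive sheaves by Theorem \ref{ext}(i).

Finally, $\deg(\cS_p/\cS_q)=\nu_q-\nu_p=(q-p)\lambda_q$ by Propositions \ref{gap} and \ref{normal}.
\end{proof}

\section{Proof of Theorem 1.1}

Parts (1) and (2) are Theorem \ref{conv} and Proposition \ref{split}. For part (3), it remains to refine $\{\cS_p\}$ to an HNS filtration.

Fix consecutive gaps $p<q$ and put $\lambda=\lambda_q$. Decompose $W_{pq}$ orthogonally into minimal non-zero reducing subbundles $W^1,\dots,W^m$. By Proposition \ref{split}, this extends to a decomposition $\cW_{pq}=\cW^1\oplus\dots\oplus\cW^m$. We claim that each $\cW^i$ is stable of slope $\lambda$.

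Let $\cS\subset\cW^i$ be a Higgs subsheaf of rank $k>0$. Outside a thin set, the inclusion induces a non-zero morphism $s:\det\cS\to\ex{k}W^i$ with decomposable values, and $K_\infty s=k\lambda s$. Suppose that $\mu(\cS)\ge\lambda$. Then Lemma \ref{line}(ii) shows that $\mu(\cS)=\lambda$ and that $W^i$ contains a reducing subbundle of rank $k$. By minimality, $k=\operatorname{rank}W^i$. Thus $\mu(\cW^i)\le\lambda$, and Higgs subsheaves of smaller rank have slope less than $\lambda$. Since the direct sum $\cW_{pq}$ has slope $\lambda$, every $\cW^i$ has slope $\lambda$. This proves the claim.

The sheaf $\cQ=\cS_p/\cS_q$ is torsion-free. By Proposition \ref{graded}, it is a Higgs subsheaf of $\cW_{pq}$, and the two agree outside an analytic set of codimension at least two. Put
\[
\cQ^i=\cQ\cap(\cW^1\oplus\dots\oplus\cW^i),\qquad 0\le i\le m .
\]
Then $\cQ^i/\cQ^{i-1}$ embeds in $\cW^i$ and agrees with it outside the same set. So it is torsion-free and stable of slope $\lambda_q$, and its double dual is $\cW^i$.

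Let $0=p_0<p_1<\dots<p_d=r$ be all the gaps. Insert the preimages of the sheaves $\cQ^i$ into each step of
\[
0=\cS_{p_d}\subset\cS_{p_{d-1}}\subset\dots\subset\cS_{p_0}=\cE .
\]
The result is a filtration of $\cE$ by Higgs subsheaves with torsion-free stable quotients. Their slopes are non-increasing, because $\lambda_{p_d}\ge\dots\ge\lambda_{p_1}$. So it is an HNS filtration, and \eqref{sum} gives
\[
Gr^{HNS}(E,\db_{A_0},\phi_0)^{**}\simeq\bigoplus_{a=1}^d\cW_{p_{a-1}p_a}=(\cE_\infty,\phi_\infty).
\]
This is part (3). \qed

\begin{remark}
The equality of Harder-Narasimhan types, which is the first step in \cite{LZ2}, is here a consequence of the isomorphism. Given the long-time existence of the flow, Simpson's existence theorem on compact manifolds is also a consequence. Indeed, if $\cE$ is stable, then $\cE_\infty\simeq\cE$ is locally free, and $H_\infty$ is a smooth Hermitian-Einstein metric on it.
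\end{remark}

\end{document}
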